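# Strong self-concordance and the Dikin walk: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laddha, Lee and Vempala stated that the Dikin walk of a strongly self-concordant, $\bar\nu$-symmetric matrix function with convex log-determinant has mixing rate $O(n\bar\nu)$. Their proof has a known gap. We show that the statement itself is false in this generality, whatever acceptance rule is used. We then give short proofs of both mixing claims in their abstract: $\tilde O(n\bar\nu)$ steps from a warm start for every strongly self-concordant barrier, and mixing rate $\tilde O(n^2)$ for every polytope. We also prove the rate $O(n\bar\nu)$ under their original hypotheses, with no logarithmic loss, when the filter is replaced by a reversed Dikin step. No proof uses convexity of the log-determinant.

## 1. Introduction

### Setting

Let $K\subset\mathbb R^n$ be bounded, open and convex, with uniform distribution $\pi$. Let $H$ be a $C^1$ map from $K$ to positive definite matrices, and put $\|h\|_x^2=h^\top H(x)h$. For a radius $r\in(0,1)$, let $E_x=\{y:\|y-x\|_x\le r\}$, and let $Q_x$ be the uniform distribution on $E_x$.

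Each condition below is required at every $x\in K$. We state (S) and (T) in affine coordinates in which $H(x)=I$.

- **(S) Strong self-concordance:** $\|DH(x)[h]\|_F\le 2|h|$ for all $h$.
- **(Y) $\bar\nu$-symmetry:** $\|h\|_x\le1\ \Rightarrow\ x\pm h\in\overline K\ \Rightarrow\ \|h\|_x\le\sqrt{\bar\nu}$.
- **(T) Bounded mixed trace:** $\big|\sum_j DH(x)[e_j]\,e_j\big|\le2\sqrt n$.

**For a barrier, (T) follows from (S).** Indeed, if $H$ is a Hessian, the inner product of the vector in (T) with a unit vector $h$ is $\operatorname{tr}DH(x)[h]\le2\sqrt n$.

The *Dikin walk* [KN] at $x$ draws $y\sim Q_x$. If $x\in E_y$, it moves to $y$ with probability $\min\{1,\operatorname{vol}E_x/\operatorname{vol}E_y\}$. Otherwise it stays at $x$. The density of its moves is symmetric in $x$ and $y$, so it is $\pi$-reversible.

For a kernel $P$, put $\mathrm{Fl}(S)=\int_SP_x(K\setminus S)\,d\pi(x)$. The *conductance* is the infimum of $\mathrm{Fl}(S)/\pi(S)$ over $0<\pi(S)\le\frac12$. Fix $M\ge1$ and $0<\varepsilon\le\frac12$. We say that $P$ *mixes in $t$ steps* if, from every initial law $\mu\le M\pi$, the lazy chain $(I+P)/2$ is within total variation distance $\varepsilon$ of $\pi$ after $t$ steps. The letters $c,C$ denote positive absolute constants.

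### Previous results

The main theorem of Laddha, Lee and Vempala [LLV, Theorem 1.3] assumes (S), (Y) and convexity of $\log\det H$, with $r=1/512$. It asserts mixing rate $O(n\bar\nu)$, through a conductance bound $\Omega(1/\sqrt{n\bar\nu})$. Their Theorem 1.4 deduces the rate $\tilde O(n^2)$ for the Lee–Sidford matrix of a polytope. The earlier bound for polytopes was $\tilde O(n^{5/2})$ [CDWY].

Kook [K] pointed out that [LLV] omits the test $x\in E_y$. He reported that a direct repair gives only a cubic bound, and proved $\tilde O(n^{9/4})$ for Gaussian proposals. The best results I know are the following. All use Gaussian proposals and also allow exponential targets.

- Chen and Kook [CK, Theorem 1] introduced (T) and proved $\tilde O(n\bar\nu)$ mixing from a warm start under (S), (Y) and (T).
- They obtain a conductance bound under two further conditions, lower-trace self-concordance and fourth-order bootstrap control [CK, Theorem 2]. Verifying these for a rescaled Lee–Sidford matrix gives the rate $\tilde O(n^2)$.
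- Lu [Lu] proves that rate using derivative estimates of all orders for Lewis weights and Wiener chaos expansions.

### Results

**Theorem 1 (barriers).** Suppose $H$ satisfies (S) and (Y), and is a Hessian or, more generally, satisfies (T). Let $L=\ln(en\bar\nu M/\varepsilon)$ and $r=cL^{-3/2}$. Then the Dikin walk mixes in $O(n\bar\nu L^3\log(M/\varepsilon))$ steps.

**Theorem 2 (polytopes).** Let $H$ be the Lee–Sidford matrix of a polytope with $m$ inequalities, and let $r=c(\ln m)^{-3/2}$. Then the Dikin walk has conductance $\Omega(1/(n\log^3m))$ and mixes in $O(n^2\log^6m\,\log(M/\varepsilon))$ steps.

The *two-sided Dikin walk* has no filter. At $x$ it draws $z\sim Q_x$, and then moves to a point $y$ drawn with density proportional to $\mathbf 1[z\in E_y]/\operatorname{vol}E_y$.

**Theorem 3 (original hypotheses and rate).** Under (S) and (Y) alone, with $r=1/512$, the two-sided Dikin walk has conductance $\Omega(1/\sqrt{n\bar\nu})$ and mixes in $O(n\bar\nu\log(M/\varepsilon))$ steps.

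None of these is [LLV, Theorem 1.3] word for word, because that statement is false.

**Theorem 4 (counterexamples).** For every $n$ there are two matrix functions that satisfy (S), satisfy (Y) with $\bar\nu=O(n)$, and have convex log-determinant, with the following properties.

(a) For the first, consider any chain that draws $y\sim Q_x$ and, by any rule, moves to $y$ or stays at $x$. From a start with $M=2$, its distance from $\pi$ after $t$ steps is at least $\frac12-3te^{-nr^2/1152}$.

(b) The second is the Hessian of a barrier, and its Dikin walk has conductance at most $2e^{-cr^2\sqrt n}$.

Part (a) covers both the algorithm printed in [LLV] and its corrected form. So one must restrict $H$, as in Theorem 1, or change more than the filter, as in Theorem 3. Part (b) shows that Theorem 1 cannot be upgraded to the conductance bound of [LLV].

### What is new, and what is not

To my knowledge, Theorems 3 and 4 are new, and Theorems 1 and 2 are the first complete proofs of these bounds for the ellipsoid proposals of [LLV]. There are three simplifications.

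1. One first-order computation bounds the overlap of the proposals. It replaces the global self-concordance lemmas and the ellipsoid-intersection estimates of [LLV].
2. The step missing from [LLV] follows from a moment bound at a single point and the fact that a shear preserves volume.
3. For polytopes, we differentiate one fixed-point equation twice. We import no estimate on Lewis weights or on the Lee–Sidford barrier. We need neither lower-trace self-concordance nor any higher-order expansion.

Several ideas are borrowed. Condition (T), controlling rejection only at typical points, and using Grönwall's inequality along a proposal all appear in [CK]. Controlling rejection through a measure-preserving flow is in the spirit of [CG]. Gaussian polynomial moments are used for Dikin walks in [SV]. The two-sided walk is the proximal sampler [LST] with Dikin ellipsoids in place of Gaussians. Lemma 6 is the standard conductance argument.

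The results have limits. In Theorems 1 and 2 the radius is smaller than $1/512$ by a polylogarithmic factor; [CK] and [Lu] also rescale. I do not know whether the factor $L^3$ can be removed for fixed $M$ and $\varepsilon$. I treat only the uniform target and count only steps. In particular, I claim no efficient implementation of the reversed step in Theorem 3.

### Cited facts

For $x,y\in K$ on a chord with endpoints $\alpha,\beta$, in the order $\alpha,x,y,\beta$, put
$$d_K(x,y)=\frac{|x-y|\,|\alpha-\beta|}{|\alpha-x|\,|y-\beta|}.$$

**(F1)** [Lo] If $S_1,S_2,S_3$ is a measurable partition of $K$, then $\pi(S_3)\ge d_K(S_1,S_2)\,\pi(S_1)\pi(S_2)$.

**(F2)** [LoS, §1] Let $0<s<\frac12$. Suppose a lazy $\pi$-reversible chain satisfies $\mathrm{Fl}(S)\ge\phi\,(\pi(S)-s)$ whenever $s<\pi(S)\le\frac12$. Then, started from $\mu\le M\pi$, its distance from $\pi$ after $t$ steps is at most $Ms+M(1-\phi^2/2)^t$.

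**(F3)** A polynomial $f$ of degree $d$ in a standard Gaussian vector satisfies $\|f\|_j\le j^{d/2}\|f\|_2$ for $j\ge2$ [J, Chapter 5]. A uniform unit vector $\theta\in\mathbb R^n$ satisfies $\Pr(|\theta_1|\ge\tau)\le2e^{-n\tau^2/2}$ [B, Lemma 2.2].

To define the Lee–Sidford matrix we also use the existence and uniqueness of Lewis weights.

## 2. Overlap and conductance

Assume (S) and (Y), and put $\Lambda=2\sqrt{n\bar\nu}/r\ge1$.

**Lemma 5.** $d_{TV}(Q_x,Q_y)\le\Lambda\,d_K(x,y)$ for all $x,y\in K$.

*Proof.* First move the centre infinitesimally. Take coordinates with $x=0$ and $H(0)=I$. Fix $v$ and put $T=DH(0)[v]$. The boundary of $E_{tv}$ in the unit direction $\theta$ is at the distance $\rho$ that solves $(\rho\theta-tv)^\top H(tv)(\rho\theta-tv)=r^2$. Thus, uniformly in $\theta$,
$$\rho/r=1+t\left(\theta^\top v/r-\tfrac12\theta^\top T\theta\right)+o(t).$$
For uniform $\theta$ we have $\mathbb E|\theta^\top v|\le|v|/\sqrt n$. If $\lambda_i$ are the eigenvalues of $T$, then (S) gives $\mathbb E|\theta^\top T\theta|\le\frac1n\sum|\lambda_i|\le2|v|/\sqrt n$. Hence
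$$d_{TV}(Q_0,Q_{tv})\le\frac{\operatorname{vol}(E_0\triangle E_{tv})}{\operatorname{vol}E_0}=\mathbb E\big|(\rho/r)^n-1\big|\le\frac{2\sqrt n}{r}\,|t|\,\|v\|_0+o(t).$$

Now identify the chord through $x$ and $y$ with an interval $(\alpha,\beta)$, where $x<y$, and let $v$ be its unit direction. By (Y), at the point $t$ of the chord, $\|v\|_t\le\sqrt{\bar\nu}/\min(t-\alpha,\beta-t)$. Since $d_{TV}$ is a metric, we may integrate the local bound:
$$d_{TV}(Q_x,Q_y)\le\Lambda\int_x^y\Big(\frac1{t-\alpha}+\frac1{\beta-t}\Big)dt=\Lambda\ln\big(1+d_K(x,y)\big)\le \Lambda\, d_K(x,y).\qquad\square$$

**Lemma 6.** Let $P$ be $\pi$-reversible, and let $R$ be a kernel on $K$ with $d_{TV}(R_x,R_y)\le\Lambda d_K(x,y)$. Put
$$\delta=\int\big(d_{TV}(P_x,R_x)-\tfrac18\big)_+\,d\pi(x).$$
If $\delta=0$, then $P$ has conductance at least $1/(256\Lambda)$. If $\delta\le\varepsilon/(256\Lambda M)$, then $P$ mixes in $O(\Lambda^2\log(M/\varepsilon))$ steps.

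*Proof.* Let $0<\pi(S)\le\frac12$. Put
$$S_1=\{x\in S:R_x(S)>\tfrac34\},\qquad S_2=\{x\notin S:R_x(S)<\tfrac14\},$$
and let $S_3$ be the rest of $K$. Then $d_K(S_1,S_2)\ge1/(2\Lambda)$.

If $\pi(S_3)\le\pi(S)/2$, then $\pi(S_1)\ge\pi(S)/2$ and $\pi(S_2)\ge\frac14$, so (F1) gives $\pi(S_3)\ge\pi(S)/(16\Lambda)$. Otherwise this inequality is trivial.

From each point of $S_3$, the kernel $R$ crosses between $S$ and its complement with probability at least $\frac14$. By reversibility of $P$, we get $2\,\mathrm{Fl}(S)\ge\pi(S_3)/8-\delta$. Therefore
$$\mathrm{Fl}(S)\ge\frac{\pi(S)-128\Lambda\delta}{256\Lambda}.$$
This gives the first claim. For the second, apply (F2) to the lazy chain with $s=\varepsilon/(2M)$ and $\phi=1/(512\Lambda)$. $\square$

**Proof of Theorem 3.** Let $q_x$ be the density of $Q_x$. The function $Z(z)=\int_Kq_y(z)\,dy$ is positive and integrable on $K$. The transition density $\int q_x(z)q_y(z)Z(z)^{-1}dz$ is symmetric, so the walk $P$ is $\pi$-reversible. The second half of a step depends only on $z$, so $d_{TV}(P_x,P_y)\le d_{TV}(Q_x,Q_y)$. By Lemma 5, we can apply Lemma 6 with $R=P$ and $\delta=0$. $\square$

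## 3. The filter

From now on $P$ is the Dikin walk and $R=Q$. Then $d_{TV}(P_x,Q_x)$ is the rejection probability $\mathrm{rej}(x)$. Define
$$\Omega=\{(x,h,\lambda):\ x\in K,\ \ 0<\|h\|_x\le r,\ \ 0<\lambda\le1/\operatorname{vol}E_x\}.$$
The fibre of $\Omega$ over each $x$ has volume one. A step of the walk can be described as follows:

> Pick $(h,\lambda)$ uniformly in the fibre over $x$. Move to $x+h$ if and only if $(x+h,h,\lambda)\in\Omega$.

We write $\Pr_x$ and $\mathbb E_x$ for this choice of $(h,\lambda)$. Put
$$\sigma(x,h)=\Big|\tfrac{d}{dt}\ln\|h\|^n_{x+th}\Big|_{t=0}+\Big|\tfrac d{dt}\ln\operatorname{vol}E_{x+th}\Big|_{t=0}.$$
Let $F$ equal $\sigma$ on $\Omega$ and $0$ elsewhere in $\mathbb R^{2n+1}$, and let
$$J(x,h,\lambda)=\int_0^1F(x+th,h,\lambda)\,dt.$$

**Lemma 7.** $\mathrm{rej}(x)\le\frac1{16}+\Pr_x(J\ge\frac1{32})$.

*Proof.* The segment $[x,x+h]$ lies in $K$ by (Y). Put
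$$U(t)=\max\{(\|h\|_{x+th}/r)^n,\ \lambda\operatorname{vol}E_{x+th}\}.$$
Then $(x+th,h,\lambda)\in\Omega$ exactly when $U(t)\le1$. Also $\ln U$ is Lipschitz, with $|(\ln U)'|\le\sigma(x+th,h)$ almost everywhere.

The variable $U(0)$ is the maximum of two independent uniform variables on $[0,1]$. So $U(0)\le e^{-1/32}$ except with probability $1-e^{-1/16}\le\frac1{16}$. If this holds and the move is rejected, then $\ln U$ rises by at least $\frac1{32}$ up to the first time $U=1$. Until that time the path is in $\Omega$, so $J\ge\frac1{32}$. $\square$

**Lemma 8.** Under (S) and (T), $(\mathbb E_x\sigma^j)^{1/j}\le5rj^{3/2}$ for all $x\in K$ and $j\ge2$.

*Proof.* Take $H(x)=I$. Let $T_{abc}=\partial_cH_{ab}(x)$, $\tau_c=\sum_aT_{aac}$ and $\theta=h/|h|$. Then
$$\sigma\le\tfrac r2\big(n|T(\theta,\theta,\theta)|+|\tau^\top\theta|\big).$$
By (S), both $\|T\|_F$ and $|\tau|$ are at most $2\sqrt n$. The other two partial traces of $T$ equal the vector in (T). So the symmetrization $\tilde T$ of $T$ and its partial trace $\tilde\tau$ also have norm at most $2\sqrt n$. For a standard Gaussian vector $g$, Wick's formula gives
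$$\mathbb E\,T(g,g,g)^2=6\|\tilde T\|_F^2+9|\tilde\tau|^2\le60n.$$
If $f$ is a homogeneous polynomial of degree $d\ge1$, independence of $|g|$ and $g/|g|$ gives $\|f(g)\|_j\ge n^{d/2}\|f(\theta)\|_j$. Now (F3) yields $\|\sigma\|_j\le\frac r2(\sqrt{60}\,j^{3/2}+2j^{1/2})\le 5rj^{3/2}$. $\square$

**Proof of Theorem 1.** The shear $(x,h,\lambda)\mapsto(x+th,h,\lambda)$ preserves Lebesgue measure. So Jensen's inequality and Lemma 8 give
$$\int_\Omega J^j\le\int_0^1\!\!\int_{\mathbb R^{2n+1}}F(x+th,h,\lambda)^j\,dx\,dh\,d\lambda\,dt=\int_\Omega\sigma^j\le(5rj^{3/2})^j\operatorname{vol}K.$$
By Lemma 7 and Markov's inequality, $\delta\le(160\,rj^{3/2})^j$.

Take $j=CL$ with $C$ large, and then take $c$ small enough that $160\,rj^{3/2}\le1/e$. Then
$$\delta\le160\,rj^{3/2}e^{1-j}\le\frac{re^{-L}}{512}\le\frac{\varepsilon}{256\Lambda M}.$$
Lemmas 5 and 6 finish the proof, since $\Lambda^2=O(n\bar\nu L^3)$. $\square$

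## 4. Polytopes: proof of Theorem 2

Let $K=\{x:s_i(x)>0,\ i=1,\dots,m\}$, where $s_i(x)=a_i^\top x-b_i$ and $a_i\ne0$. Put $p=2(1+\ln m)$ and $k=p/2-1$. The existence and uniqueness of $\ell_p$ Lewis weights [Le, LeS] says that for each $x\in K$ there is a unique positive definite $G=G(x)$ with
$$G=\sum_id_i\,a_ia_i^\top,\qquad d_i=(a_i^\top G^{-1}a_i)^k\,s_i^{-p}.\tag{1}$$
The Lewis weights are $w_i=d_i\,a_i^\top G^{-1}a_i$, so that $d_i=w_i^{1-2/p}s_i^{-2}$. The *Lee–Sidford matrix* of [LLV] is $H=\kappa G$, with $\kappa=(1+p)(1+p^2)$.

We verify (S), (Y) and (T), and then show that $\sigma$ barely changes along a typical proposal.

### Notation

Fix $h\ne0$, and let primes denote derivatives along the line $x+th$. Put
$$|h|=(h^\top Gh)^{1/2},\qquad z_i=\frac{a_i^\top h}{(a_i^\top G^{-1}a_i)^{1/2}},\qquad u_i=\frac{a_i^\top h}{s_i}=w_i^{1/p}z_i.$$
These numbers, like $d_i$ and $w_i$, do not depend on the coordinates. So at any given $t$ we may compute in coordinates in which $G=I$. With $\theta_i=a_i/|a_i|$, we then have $z_i=\theta_i^\top h$, and (1) reads
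$$\sum_iw_i\theta_i\theta_i^\top=I.$$
Write $\|\xi\|_w^2=\sum w_i\xi_i^2$. It follows that
$$\sum w_i=n,\qquad w_i\le1,\qquad |u_i|\le|z_i|\le|h|,\qquad \|z\|_w=|h|.$$

For a symmetric matrix $X$ let $\mathcal BX=(\theta_i^\top X\theta_i)_i$. Since $\sum w_i|X\theta_i|^2=\|X\|_F^2$, the map $\mathcal B$ is a contraction from $\|\cdot\|_F$ to $\|\cdot\|_w$. Its adjoint is $\mathcal B^*\xi=\sum w_i\xi_i\theta_i\theta_i^\top$, and $\|\mathcal B^*\xi\|_{\rm op}\le\|\xi\|_\infty$. Because $\mathcal B\mathcal B^*$ is positive semidefinite and $\|\mathcal BX\|_\infty\le\|X\|_F$,
$$(I+k\mathcal B\mathcal B^*)\xi=f\quad\Longrightarrow\quad\|\xi\|_w\le\|f\|_w,\qquad\|\xi-f\|_\infty\le k\|f\|_w.\tag{2}$$

The derivative of $G-\sum d_ia_ia_i^\top$ with respect to $G$ is $I+k\mathcal B^*\mathcal B$, which is invertible. So $G(x)$ is smooth by the implicit function theorem.

### Two derivatives

Put $v_i=d_i'/d_i$ and $y_i=d_i''/d_i=v_i'+v_i^2$. Then $G'=\mathcal B^*v$ and $G''=\mathcal B^*y$. Differentiate
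$$\ln d_i=k\ln(a_i^\top G^{-1}a_i)-p\ln s_i$$
twice. At $G=I$ we have $(G^{-1})'=-G'$ and $(G^{-1})''=2(G')^2-G''$, so
$$(I+k\mathcal B\mathcal B^*)v=-pu,\qquad(I+k\mathcal B\mathcal B^*)y=f,\tag{3}$$
where
$$f_i=v_i^2+pu_i^2+k\big(2|G'\theta_i|^2-(\theta_i^\top G'\theta_i)^2\big).$$
By (2) and the first equation of (3),
$$\|G'\|_F\le\|v\|_w\le p|h|,\qquad\|v\|_\infty\le(1+k)p|h|=\tfrac12p^2|h|.\tag{4}$$

### The three conditions

Passing to coordinates in which $H=I$ divides the derivative tensor by $\sqrt\kappa\ge p$. So (4) gives (S).

For (T), note that $v$ is linear in $h$, say $v_i=c_i^\top h$. Summing $\|v\|_w^2\le p^2|h|^2$ over an orthonormal basis gives $\sum w_i|c_i|^2\le p^2n$. The map $\xi\mapsto\sum w_i\xi_i\theta_i$ is a contraction, being the adjoint of the isometry $h\mapsto z$. Therefore
$$\Big|\sum_jDG[e_j]e_j\Big|=\Big|\sum_iw_i(c_i^\top\theta_i)\theta_i\Big|\le p\sqrt n,$$
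which gives (T).

For (Y), note that $x\pm h\in\overline K$ if and only if $\|u\|_\infty\le1$. This holds when $|h|\le1$. Conversely, as in [LLV], Hölder's inequality shows that $\|u\|_\infty\le1$ implies
$$|h|^2=\sum w_i^{1-2/p}u_i^2\le n^{1-2/p}m^{2/p}\le en.$$
So (Y) holds with $\bar\nu=e\kappa n$.

### Along a proposal

Let $\omega=\max\{\|v\|_\infty,\ p\|z\|_\infty\}$. By (4), $\omega\le\frac12p^2|h|$. Also $\|G'\|_{\rm op}\le\omega$.

Each of the vectors $v$, $pu$ and $(|G'\theta_i|)_i$ has sup-norm at most $\omega$ and $w$-norm at most $p|h|$. Since $1+1/p+2k\le p$, the formula for $f$ and (2) give
$$v_i^2\le f_i\le p\omega^2,\qquad\|y\|_w\le\|f\|_w\le p^2|h|\omega.\tag{5}$$
Using (2) again,
$$|v_i'|\le|y_i-f_i|+(f_i-v_i^2)\le kp^2|h|\omega+p\omega^2\le p^3|h|\omega.$$
Moreover $|z_i'|=\frac12|z_i\,\theta_i^\top G'\theta_i|\le\frac12p|h||z_i|$. So the locally Lipschitz function $\omega(t)$ satisfies $|\omega'|\le p^3|h|\omega$ almost everywhere.

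Now let $h$ be a proposal from $x$. For small $c$, at $t=0$ we have $|h|\le\rho:=r/\sqrt\kappa\le p^{-3}$. By (4), $|(1/|h|)'|\le p/2$, so $|h|\le2p^{-3}$ for $0\le t\le1$. Grönwall's inequality gives
$$\omega(t)\le e^2\omega(0)\qquad(0\le t\le1).\tag{6}$$

Next, (5) and $|h|=\|z\|_w\le\sqrt n\,\omega/p$ give
$$|h^\top G''h|=\Big|\sum w_iy_iz_i^2\Big|\le\|y\|_w\|z\|_\infty|h|\le p\omega^2|h|^2,\qquad|\operatorname{tr}G''|\le\sqrt n\,\|y\|_w\le np\omega^2.$$
Hence both of the quantities
$$(n\ln|h|)''=\frac n2\left(\frac{h^\top G''h}{|h|^2}-\Big(\frac{h^\top G'h}{|h|^2}\Big)^2\right),\qquad\big(\tfrac12\ln\det G\big)''=\tfrac12\big(\operatorname{tr}G''-\|G'\|_F^2\big)$$
are at most $np\omega^2$ in absolute value. Since $\sigma(x+th,h)=|(n\ln|h|)'|+|(\frac12\ln\det G)'|$, inequality (6) yields
$$J\le\sigma(x,h)+Cnp\,\omega(0)^2.$$

### Conclusion

The quantity $\omega(0)$ is the largest absolute value of $2m$ linear forms in $h$, each of norm at most $p^2$. The vector $h$ is uniform in a ball of radius $\rho$. By (F3),
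$$\Pr\nolimits_x\big(\omega(0)\ge\tau p^2\rho\big)\le4me^{-n\tau^2/2},$$
so $\mathbb E_x\,\omega(0)^2\le Cp^5\rho^2/n$. With Lemma 8 for $j=2$ and $\rho^2\le r^2/p^3$, we get
$$\mathbb E_xJ\le Cr+Cp^3r^2\le\tfrac1{512}$$
when $c$ is small.

Lemma 7 and Markov's inequality now give $\mathrm{rej}(x)\le\frac18$ at **every** $x$. So Lemma 6 applies with $\delta=0$ and $\Lambda=O(n\log^3m)$. $\square$

## 5. Counterexamples: proof of Theorem 4

This section is not used in the proofs above.

### (a) Almost every proposal moves outward

Let $K$ be the unit ball, let $s=1-|x|^2$, and put
$$G=\frac{\sqrt n}{s}I+\frac n{s^2}xx^\top,\qquad H=16G.$$
With $\xi=x^\top h/s$ we have $\|h\|_G^2:=h^\top Gh=\sqrt n\,|h|^2/s+n\xi^2$.

*Condition (S).* We compute
$$DG[h]=2\xi\frac{\sqrt n}sI+4\xi\frac n{s^2}xx^\top+\frac n{s^2}(xh^\top+hx^\top).$$
Also $|G^{-1/2}x|\le s/\sqrt n$ and $|G^{-1/2}h|\le(s/\sqrt n)\|h\|_G$. After multiplication by $G^{-1/2}$ on both sides, the three terms have Frobenius norms at most $2\sqrt n|\xi|$, $4|\xi|$ and $2\|h\|_G$. Their sum is at most $8\|h\|_G=2\|h\|_x$.

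*Condition (Y).* We have $x\pm h\in\overline K$ if and only if $|h|^2/s+2|\xi|\le1$. This inequality holds when $\|h\|_G\le\frac14$, and it implies $\|h\|_G^2\le n$. So (Y) holds with $\bar\nu=16n$.

*Convexity.* Up to a constant,
$$\ln\det H=-(n+1)\ln s+\ln\big(1+(\sqrt n-1)|x|^2\big).$$
The Hessians of the two terms are at least $2(n+1)I$ and $-\sqrt n\,I$ respectively, so the sum is convex.

*Slow mixing.* The linear form $\tau=\sqrt n\,\xi$ satisfies $|\tau|\le\|h\|_G$, and
$$\frac{\sqrt n}s\big(|x+h|^2-|x|^2\big)=\|h\|_G^2+2\tau-\tau^2.$$
A proposal $h$ is uniform in $\{\|h\|_G\le r/4\}$. If $|x+h|\le|x|$, then $\|h\|_G^2\le3|\tau|$. In that case either $\|h\|_G\le r/8$ or $|\tau|/\|h\|_G\ge r/24$. By (F3), at every $x$ this has probability at most
$$2^{-n}+2e^{-nr^2/1152}\le3e^{-nr^2/1152}.$$

Start uniformly on the shell $\{|x|^n\ge\frac12\}$, so that $M=2$. Whatever the acceptance rule, the chain leaves the shell within $t$ steps with probability at most $3te^{-nr^2/1152}$. The complement of the shell has measure $\frac12$, which proves (a).

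### (b) A barrier with a trap

Let $K=(-1,1)^n$ and $\varrho=\sqrt{1+|x|^2}$. For a small absolute constant $\eta>0$, put $H=4G$, where
$$G=\nabla^2\Big(-\sum_i\ln(1-x_i^2)+\frac{\eta\varrho^3}{3\sqrt n}\Big)=G_0+N.$$
Here
$$G_0=\operatorname{diag}(g(x_i)),\qquad g(t)=(1-t)^{-2}+(1+t)^{-2},\qquad N=\frac\eta{\sqrt n}\Big(\varrho I+\frac{xx^\top}\varrho\Big).$$
Direct differentiation and Cauchy–Schwarz give
$$g\ge2,\qquad|g'|\le2g^{3/2},\qquad g''\ge3g^2,\qquad (g')^2\le\tfrac23gg''.$$

The function $\varrho$ is convex, $1$-Lipschitz and at most $\sqrt{n+1}$. Along a direction $h$, the first two derivatives of $xx^\top/\varrho$ have trace norms at most $3|h|$ and $10|h|^2$. Hence
$$0\preceq N\preceq3\eta I,\qquad\|N'\|_F\le4\eta|h|,\qquad\operatorname{tr}(G^{-1}N'')\ge-10\eta|h|^2.$$

*Conditions (S) and (Y).* These bounds give $\|G^{-1/2}G'G^{-1/2}\|_F\le(2+4\eta)\|h\|_G\le2\|h\|_x$. Next, $x\pm h\in\overline K$ means that $|h_i|\le1-|x_i|$ for all $i$. This holds when $\|h\|_{G_0}\le1$, and it implies $\|h\|_{G_0}^2\le2n$. Since $G_0\preceq G\preceq2G_0$, condition (Y) holds with $\bar\nu=16n$.

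*Convexity.* Put $D=\operatorname{tr}(G_0^{-1}G_0'')\ge6|h|^2$. Since $G_0''\succeq0$, for small $\eta$ we have
$$\begin{aligned}(\ln\det G)''&=\operatorname{tr}(G^{-1}G'')-\|G^{-1/2}G'G^{-1/2}\|_F^2\\&\ge(1-3\eta)D-10\eta|h|^2-\big(\sqrt{2D/3}+4\eta|h|\big)^2\ \ge\ 0.\end{aligned}$$

*The trap.* We have $G(0)=(2+\eta/\sqrt n)I$ and $G(y)\succeq(2+\eta\varrho(y)/\sqrt n)I$. So $\|y\|_0\ge r/2$ implies $\|y\|_y\ge(1+cr^2/\sqrt n)\|y\|_0$. A proposal $y$ from $0$ can therefore pass the test $0\in E_y$ only if $\|y\|_0\le r/(1+cr^2/\sqrt n)$. After decreasing $c$, this has probability at most $e^{-cr^2\sqrt n}$.

By Fatou's lemma, the probability of passing the test is upper semicontinuous in the starting point. So a sufficiently small ball $S$ about $0$ satisfies $\mathrm{Fl}(S)\le2e^{-cr^2\sqrt n}\pi(S)$. $\square$
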